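\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheoremstyle{preview}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3, preview}
\theoremstyle{preview}
\newtheorem*{preview}{Preview}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
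\newcommand{\NN}{\mathfrak{N}}
\newcommand{\Hyp}{\mathbf{Hyp}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\cf}{cf}

\title{Cellular generation, filtrations, and small restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cox, Kamsma, and Rosick\'y characterised cellular generation in locally finitely presentable categories by filtrations of quasieffective squares, and asked whether this extends to all locally presentable categories. We prove that it does, by a categorical argument, and we determine the least regular cardinal above which the filtrations exist. We then show that cellular generation can be detected by small restrictions of morphisms alone, provided that squares are replaced by cubes of all finite dimensions. No fixed dimension is enough, even for coherent cofibrantly closed classes of monomorphisms of presheaves. Squares of bounded size do suffice if the bound is a supercompact cardinal, whereas in the constructible universe no bound suffices.
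\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Quillen's small object argument builds morphisms from a given set of morphisms by pushouts and transfinite compositions. A class that consists of everything built in this way from some set is called \emph{cellularly generated}. The notion underlies combinatorial model categories, and in module theory it appears as deconstructibility. Classes met in practice are usually defined by a property of their members, with no generating set in sight. One therefore wants criteria for cellular generation that refer only to the class.

Such criteria can be phrased in terms of squares. View a commutative square as a morphism from $f: A \to B$ to $g: C \to D$ in the arrow category $\K^2$. Its \emph{corner} is the induced morphism $C \sqcup_A B \to D$, and the square is \emph{$\M$-quasieffective} if $f$, $g$, and the corner lie in $\M$. Lieberman, Rosick\'y, and Vasey \cite{LRV23} related cofibrant generation of a coherent continuous class to accessibility of a category of such squares (see also \cite[Section 5]{CKR}). Cox, Kamsma, and Rosick\'y then removed coherence and continuity. For a cellularly closed class $\M$ in a locally \emph{finitely} presentable category, their main theorem \cite[Theorem 3.2]{CKR} says that the following are equivalent:
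\begin{enumerate}[label=(\alph*)]
\item $\M$ is cellularly generated;
\item every large enough member of $\M$ has a smooth filtration by $\M$-quasieffective squares;
\item restricting members of $\M$ to almost any partially elementary subuniverse yields $\M$-quasieffective squares.
\end{enumerate}
They extended the equivalence of (a) and (c) to all locally presentable categories, and asked for an extension of (b) \cite[Question 4.12]{CKR}. They also noted that they had no categorical proof of (a) $\Rightarrow$ (b) \cite[Remark 3.3]{CKR}. For the class of all morphisms, (b) says that all large objects have smooth filtrations, which is obtained in \cite[Corollary 8.9(2)]{LRV20} only up to retracts.

\textbf{Main results.} Write $\M_\mu$ for the class of $\mu$-presentable members of $\M$. Our first theorem answers the question, with a categorical proof and an exact threshold.
\begin{preview}[Theorem \ref{main}]
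Let $\K$ be a locally presentable category, $\M$ a cellularly closed class in $\K$, and $\mu$ any regular cardinal. The following are equivalent.
\begin{enumerate}
\item The category $\K$ is locally $\mu$-presentable and $\M = \cell(\M_\mu)$.
\item Every $f \in \M$ of presentability rank greater than $\mu$ has a smooth filtration in $\K^2$ by $\M$-quasieffective squares.
\end{enumerate}
\end{preview}
The case $\mu = \aleph_0$ is included. The threshold in \cite{CKR} exceeds both the size of a language for $\K$ and the number of generators, and neither plays a role here. The full statement also shows that local presentability is forced by (ii).

Conditions (b) and (c) involve restrictions of arbitrarily large size. For coherent continuous classes, accessibility is a condition on small restrictions only, and one would like such a condition in general. Fix an uncountable regular $\mu$ and call a set \emph{small} if it has fewer than $\mu$ elements. Restrictions $f \restriction N_1, \dots, f \restriction N_k$ of a morphism $f$ can be glued along their overlaps and mapped to a larger restriction $f \restriction M$. We call this configuration a $k$-cube. It has a corner, and the case $k = 1$ is a square.
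\begin{preview}[Theorem \ref{cubes}]
Let $\M$ be a cellularly closed class in a locally $\mu$-presentable category. Then $\M = \cell(\M_\mu)$ if and only if, for every $f \in \M$, almost all small cubes have their corner in $\M$.
\end{preview}
The simplest statement one could hope for is that small squares are already enough. This is false, and enlarging the bound on their size leads to an independence result.
\begin{preview}[Theorems \ref{supercompact} and \ref{counter}]
Let $1 \leq n < \omega$ and $\delta \geq \mu$. Consider cellularly closed classes $\M$ in locally $\mu$-presentable categories such that, for every $f \in \M$, almost all cubes formed from at most $n$ restrictions of size less than $\delta$ have their corner in $\M$.
\begin{enumerate}
\item If $\delta > \mu$ is supercompact then every such class is cellularly generated.
\item If $\delta < \mu^{+\omega}$, or if $V = L$, then some such class is not cellularly generated.
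\end{enumerate}
\end{preview}
We do not determine what is consistent for $\delta$ between these bounds (Question \ref{question}).

Several of the ideas have precedents. Our subcomplexes come from Lurie's good colimits \cite[Section A.1.5]{HTT}, the fat small object argument \cite{MRV}, and the Hill lemma \cite{St}. Lemma \ref{resolutions}(iii) adapts the proof of \cite[Lemma 4.15]{MRV}. Restrictions to elementary submodels were used to characterise deconstructibility by Cox \cite{Cox}. The model for the passage from squares to cubes is Milovich's work on Boolean algebras \cite{Mil}. He characterised projective and tightly $\kappa$-filtered Boolean algebras by finite unions of small subalgebras, and used hypergraphs to show that no fixed number of subalgebras suffices. Our examples combine counting arguments like his with the products of trees used by Shelah to construct almost free groups \cite{Sh}.

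\textbf{Overview.} Section \ref{sec:prelim} contains the preliminaries. Section \ref{sec:filtrations} treats filtrations, Section \ref{sec:cubes} treats small cubes, and Section \ref{sec:bounded} treats cubes of bounded dimension. In each of these sections the theorems come first and their components are proved afterwards.

\section{Preliminaries}\label{sec:prelim}
We work in ZFC. Throughout, $\K$ is a locally small cocomplete category with initial object $0$, and $\mu$ is an infinite regular cardinal.

\subsection{Categorical preliminaries}
The \emph{rank} of a presentable object is the least regular $\rho$ for which it is $\rho$-presentable. A chain is \emph{smooth} if it is a colimit at each limit stage. A \emph{smooth filtration} of an object of rank $\rho$ is a smooth chain of length less than $\rho$, consisting of objects of rank less than $\rho$, with that object as its colimit. The rank of a morphism is its rank in $\K^2$.

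For a class $\X$ of morphisms, $\Po(\X)$ consists of the isomorphisms and the pushouts of members of $\X$, and $\cell(\X)$ consists of the transfinite compositions of members of $\Po(\X)$. A class $\M$ is \emph{cellularly closed} if $\M = \cell(\M)$, and every class $\cell(\X)$ is cellularly closed. It is \emph{cofibrantly closed} if it is also closed under retracts in $\K^2$, and \emph{coherent} if $g, gf \in \M$ implies $f \in \M$.

\begin{fact}\label{facts}
\leavevmode
\begin{enumerate}
\item A colimit of $\mu$-presentable objects over a category with fewer than $\mu$ morphisms is $\mu$-presentable \cite[Proposition 1.16]{AR}.
\item A morphism is $\mu$-presentable if and only if its domain and codomain are \cite[Lemma 2.12]{CKR}.
\item The category $\K$ is locally $\mu$-presentable if and only if it has a strong generator of $\mu$-presentable objects \cite[Theorem 1.20]{AR}. In that case $\K$ and $\K^2$ are locally $\nu$-presentable for every regular $\nu \geq \mu$.
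\end{enumerate}
\end{fact}

Corners and quasieffective squares were defined in the introduction. We record two standard lemmas.

\begin{lemma}\label{corner}
If $\M$ is cellularly closed in $\K$, then the squares with corner in $\M$ form a cellularly closed class in $\K^2$. The corner of $0 \to f$ is $f$.
\end{lemma}
\begin{proof}
Fix $g: C \to D$. Define $P: \K^2/g \to \K$ by $P(A \to B) = C \sqcup_A B$. This functor preserves connected colimits. If $\sigma: f \to f'$ is a morphism over $g$, then $P(\sigma)$ is a pushout of the corner of $\sigma$, and it equals that corner when $f' = g$. Now apply $P$ to a pushout square, or to a smooth chain, whose last vertex is $g$.
\end{proof}

Let $D$ be a diagram in $\K$ indexed by a poset. For a down-set $S$ of the poset, write $D[S]$ for the colimit of $D$ over $S$. If $S$ has a greatest element $q$ then $D[S] = D(q)$.

\begin{lemma}\label{downsets}
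The functor $S \mapsto D[S]$ sends directed unions to colimits. Moreover, $D[S_1 \cup \dots \cup S_k]$ is the colimit of the objects $D[\bigcap_{i \in I} S_i]$, where $I$ ranges over the nonempty subsets of $\{1, \dots, k\}$. In particular, $D[S \cup T]$ is the pushout of $D[S] \leftarrow D[S \cap T] \to D[T]$.
\end{lemma}
\begin{proof}
A down-set containing $q$ contains every $p \leq q$. So a cocone over a union of down-sets is the same thing as a family of cocones over these down-sets that agree on the overlaps.
\end{proof}

\subsection{Set-theoretical preliminaries}
We use closure systems in place of subuniverses. A set is \emph{small} if its cardinality is less than $\mu$.

\begin{definition}
A \emph{$\mu$-closure system} on a set $X$ is a family $\C$ of subsets of $X$ that contains $X$, is closed under intersections and directed unions, and is such that each finite subset of $X$ lies in a small member of $\C$. We write $\gen{Y}$ for the least member containing $Y$.
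\end{definition}

The set $\gen{Y}$ is the directed union of the sets $\gen{s}$ for finite $s \subseteq Y$. Hence, for any cardinal $\delta \geq \mu$, if $|Y| < \delta$ then $|\gen{Y}| < \delta$. If $\E$ is a $\mu$-closure system on $Z \supseteq X$, then the \emph{traces} $N \cap X$ of its members form a $\mu$-closure system on $X$, and each trace $Y$ equals $\gen{Y} \cap X$.

Given $h: [X]^{<\omega} \to [X]^{<\mu}$, a set $N$ is \emph{$h$-closed} if $h(s) \subseteq N$ for all finite $s \subseteq N$. For uncountable $\mu$, the $\mu$-closure systems are exactly the families of $h$-closed sets for such functions $h$.

\begin{definition}
A \emph{$\mu$-resolution} of an object $K$ is a functor $F: \C \to \K$ on a $\mu$-closure system on some set $X$, such that $F$ sends directed unions to colimits, $F(X) = K$, and $F(N)$ is $\mu$-presentable for all small $N \in \C$.
\end{definition}

We think of $F(N)$ as the restriction of $K$ to $N$. The members of $\C$ contained in $N$ give a $\mu$-resolution of $F(N)$.

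\begin{lemma}\label{resolutions}
Let $F: \C \to \K$ be a $\mu$-resolution of $K$.
\begin{enumerate}
\item Each $F(N)$ has rank at most $\max(\mu, |N|^+)$.
\item Each $N \in \C$ of cardinality $\kappa \geq \mu$ is the union of a continuous chain $(N_i)_{i < \kappa}$ of members of $\C$ of cardinality less than $\kappa$.
\item If $K$ has rank $\rho > \mu$, then there is $N \in \C$ such that $F(N) \to K$ is an isomorphism, $|N| \geq \mu$, and $\rho = |N|^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), write $F(N)$ as the colimit of the $F(\gen{s})$ for finite $s \subseteq N$. For (ii), enumerate $N$ as $(x_j)_{j < \kappa}$ and put $N_i = \gen{\{x_j : j < i\}}$.

For (iii), note that $K$ is the $\rho$-directed colimit of the $\rho$-presentable objects $F(N)$ with $|N| < \rho$. Call the coprojections $p_N$. As $K$ is $\rho$-presentable, some $p_{N_0}$ has a section. For $N \supseteq N_0$, let $t_N: K \to F(N)$ be the induced section of $p_N$. Given $N_n$, the endomorphisms $t_{N_n} p_{N_n}$ and $\mathrm{id}$ of $F(N_n)$ become equal in $K$. So there is $N_{n+1} \supseteq N_n$, of cardinality less than $\rho$, such that $t_{N_{n+1}} p_{N_n}$ is the transition morphism $F(N_n) \to F(N_{n+1})$.

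Let $N = \bigcup_n N_n$. Then $|N| < \rho$, since $\rho$ is regular and uncountable. The morphism $t_N p_N$ agrees with the identity on every $F(N_n)$, and $F(N) = \colim_n F(N_n)$. So $p_N$ is an isomorphism. The remaining claims follow from (i).
\end{proof}

\section{Filtrations in any locally presentable category}\label{sec:filtrations}
A filtration in $\K^2$ is \emph{by $\M$-quasieffective squares} if all its transition morphisms and coprojections are $\M$-quasieffective. The assumptions on $\K$ below hold in every locally presentable category, for every $\mu$.

\begin{theorem}\label{main}
Suppose that every object of $\K$ is presentable and that the $\mu$-presentable objects form a set up to isomorphism. For a cellularly closed class $\M$ in $\K$, the following are equivalent.
\begin{enumerate}
\item The category $\K$ is locally $\mu$-presentable and $\M = \cell(\M_\mu)$.
\item Every $f \in \M$ of rank greater than $\mu$ has a smooth filtration in $\K^2$ by $\M$-quasieffective squares.
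\end{enumerate}
In particular, a cellularly closed class in a locally presentable category is cellularly generated if and only if (ii) holds for some $\mu$.
\end{theorem}
\begin{proof}
The two implications are Propositions \ref{forward} and \ref{backward}.
\end{proof}

The idea for (i) $\Rightarrow$ (ii) is to treat the domain of $f$ as a cell complex too, with arbitrary $\mu$-presentable cells. Subcomplexes then restrict the domain and the codomain simultaneously. The next lemma is a variant of \cite[Theorem 4.11]{MRV}.

\begin{lemma}\label{subcomplexes}
Let $(K_\alpha)_{\alpha \leq \tau}$ be a smooth chain with $K_0 = 0$, in which $K_\alpha \to K_{\alpha+1}$ is a pushout of a $\mu$-presentable morphism $x_\alpha$. Then there is a partial order $\preceq$ on $\tau$, contained in the usual order and with small principal down-sets, and a diagram $D: (\tau, \preceq) \to \K$ of $\mu$-presentable objects, such that:
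\begin{enumerate}
\item the chain $(D[\alpha])_{\alpha \leq \tau}$ is isomorphic to $(K_\alpha)_{\alpha \leq \tau}$;
\item if $S$ and $S \cup \{\alpha\}$ are down-sets and $\alpha \notin S$, then $D[S] \to D[S \cup \{\alpha\}]$ is a pushout of $x_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
We proceed by recursion, taking unions at limit stages. Suppose that $\preceq$ and $D$ are defined on $\alpha$, with $D[\alpha] = K_\alpha$. By Lemma \ref{downsets}, $K_\alpha$ is the $\mu$-directed colimit of the $D[S]$ for small down-sets $S \subseteq \alpha$. So the attaching morphism of $x_\alpha$ factors through some such $D[s_\alpha]$. Declare $s_\alpha$ to be the set of strict predecessors of $\alpha$, and let $D[s_\alpha] \to D(\alpha)$ be the pushout of $x_\alpha$ along this factorisation. Then $D(\alpha)$ is $\mu$-presentable.

For $S$ as in (ii), the down-sets $S$ and $s_\alpha \cup \{\alpha\}$ intersect in $s_\alpha$. So $D[S] \to D[S \cup \{\alpha\}]$ is a pushout of $D[s_\alpha] \to D(\alpha)$, and hence of $x_\alpha$. For $S = \alpha$ the attaching morphism is the original one, so $D[\alpha+1] \cong K_{\alpha+1}$ under $K_\alpha$.
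\end{proof}

\begin{proposition}\label{hill}
Let $\K$ be locally $\mu$-presentable and let $\X$ be a class of $\mu$-presentable morphisms. Every $f \in \cell(\X)$ has a $\mu$-resolution $F: \C \to \K^2$ with the following properties.
\begin{enumerate}
\item The system $\C$ contains $\emptyset$ and is closed under unions, $F(\emptyset) = 0$, and $F(S_1 \cup \dots \cup S_k)$ is the colimit of the $F(\bigcap_{i \in I} S_i)$ for nonempty $I$.
\item For $S \subseteq T$ in $\C$, the corner of $F(S) \to F(T)$ is a transfinite composition of at most $|T \setminus S|$ members of $\Po(\X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $f: A \to B$. Write $A$ as the colimit of a diagram $(A_i)$ of $\mu$-presentable objects. Starting from $0$, first attach each $0 \to A_i$. Then, for each arrow $u: A_i \to A_j$ of the diagram, attach $(u, \mathrm{id}): A_i \sqcup A_j \to A_j$ along the evident morphism. The result has the universal property of $A$. So $0 \to A$ is a transfinite composition, of length $\gamma$ say, of pushouts of $\mu$-presentable morphisms.

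Continue this chain by a presentation of $f$ as a member of $\cell(\X)$, regarding isomorphisms as pushouts of $\mathrm{id}_0$. We get a chain $(K_\alpha)_{\alpha \leq \tau}$ in which $f$ is $K_\gamma \to K_\tau$. Apply Lemma \ref{subcomplexes}, let $\C$ consist of the down-sets, and put
\[
F(S) = \big( D[S \cap \gamma] \to D[S] \big).
\]
By Lemma \ref{downsets} and Fact \ref{facts}, this is a $\mu$-resolution of $f$ satisfying (i). By Lemma \ref{downsets} again, the corner in (ii) is
\[
D[S \cup (T \cap \gamma)] \to D[T].
\]
This is the composite of the smooth chain $(D[S \cup (T \cap \alpha)])_{\gamma \leq \alpha \leq \tau}$. The link at $\alpha$ is a pushout of $x_\alpha$ if $\alpha \in T \setminus S$, and an identity otherwise.
\end{proof}

\begin{proposition}[(i) $\Rightarrow$ (ii) in Theorem \ref{main}]\label{forward}
Let $\K$ be locally $\mu$-presentable and $\M = \cell(\M_\mu)$. Every $f \in \M$ of rank $\rho > \mu$ has a smooth filtration by $\M$-quasieffective squares.
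\end{proposition}
\begin{proof}
Take $F$ as in Proposition \ref{hill}, with $\X = \M_\mu$. Each $F(S)$ lies in $\M$, being the corner of $F(\emptyset) \to F(S)$. So all the squares $F(S) \to F(T)$ are $\M$-quasieffective. By Lemma \ref{resolutions}(iii), $f \cong F(N)$ for some $N$ of cardinality $\kappa \geq \mu$, where $\rho = \kappa^+$. Take $(N_i)_{i < \kappa}$ as in Lemma \ref{resolutions}(ii). Each $F(N_i)$ has rank at most $\max(\mu, |N_i|^+) \leq \kappa$, so $(F(N_i))_{i < \kappa}$ is the required filtration.
\end{proof}

The second half of the next proof shortens that of \cite[Proposition 3.6]{CKR}.

\begin{proposition}\label{backward}
In Theorem \ref{main}, (ii) implies (i).
\end{proposition}
\begin{proof}
Applying (ii) to identities shows that every object of rank greater than $\mu$ is a colimit of objects of smaller rank. By induction, every object is an iterated colimit of $\mu$-presentable objects. Hence the functors $\Hom(K, -)$, for $\mu$-presentable $K$, are jointly faithful and jointly reflect isomorphisms. So $\K$ is locally $\mu$-presentable by Fact \ref{facts}(iii).

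We show that each $f \in \M$ lies in $\cell(\M_\mu)$, by induction on its rank $\rho$. This is clear if $\rho \leq \mu$. Otherwise take a filtration $(f_i)$ as in (ii). The corners of $0 \to f_0$ and of the links $f_i \to f_{i+1}$ lie in $\M$ and have rank less than $\rho$. So they lie in $\cell(\M_\mu)$, and Lemma \ref{corner} gives $f \in \cell(\M_\mu)$.
\end{proof}

Compositions of cardinal length were obtained in \cite[Corollaries 3.4 and 5.5]{CKR} under additional assumptions on the category or the class. These assumptions can be dropped, and the original generators can be kept.

\begin{corollary}
Let $\K$ be locally $\mu$-presentable and let $\X$ be a class of $\mu$-presentable morphisms. Every $f \in \cell(\X)$ of rank $\kappa^+ > \mu$ is a transfinite composition of length exactly $\kappa$ of members of $\Po(\X)$.
\end{corollary}
\begin{proof}
Run the proof of Proposition \ref{forward} with $\X$ in place of $\M_\mu$. Since $\C$ is closed under unions, the chain from Lemma \ref{resolutions}(ii) has $N_0 = \emptyset$ and small differences $N_{i+1} \setminus N_i$. By the proof of Lemma \ref{corner}, $f$ is a composition of length $\kappa$ of pushouts of the corners of $F(N_i) \to F(N_{i+1})$. Each of these is a composition of members of $\Po(\X)$ of length less than $\mu$, and we may take this length to be nonzero. A sum of $\kappa$ such ordinals, indexed by $\kappa$, equals $\kappa$.
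\end{proof}

\begin{remark}
Regularity of the threshold is needed. Let $\theta$ be singular and work with directed multigraphs. Let $\X$ consist of the morphisms from $0$ to the complete graphs of size less than $\theta$, together with the inclusion that adds a vertex $c$ with an edge to each of $\cf(\theta)$ isolated vertices. All members of $\X$ have rank less than $\theta$. Every member of $\cell(\X)$ is an inclusion whose image contains all edges that start in it.

Form $B$ by taking $\cf(\theta)$ disjoint complete graphs of sizes cofinal in $\theta$ and joining $c$ to each of them. Then $0 \to B$ lies in $\cell(\X)$ and has rank $\theta^+$. It has no quasieffective filtration, since any stage containing $c$ would be all of $B$.
\end{remark}

\section{Cellular generation and small restrictions}\label{sec:cubes}
From now on $\mu$ is uncountable and $\K$ is locally $\mu$-presentable. Every morphism $f$ has a $\mu$-resolution in $\K^2$: write $f$ as the colimit of a diagram of $\mu$-presentable morphisms, and take the colimits over all subcategories of the index category.

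For a homomorphism $f: A \to B$ of structures in a small finitary language, another resolution is given by restricting $f$ to pairs of substructures. This includes the restrictions $f \restriction \NN$ of \cite[Section 3]{CKR}. We will see that the choice of resolution does not matter.

\begin{definition}
Let $F: \C \to \K^2$ be a $\mu$-resolution of $f$. For $N_1, \dots, N_k \in \C$, where $0 \leq k < \omega$, put
\[
F(N_1, \dots, N_k) = \colim_{\emptyset \neq I \subseteq \{1, \dots, k\}} F\Big( \bigcap_{i \in I} N_i \Big).
\]
A \emph{$k$-cube} is a tuple $(N_1, \dots, N_k; M)$ in $\C$ with $N_i \subseteq M$ for all $i$. It is \emph{small} if $M$ is small. Its \emph{corner} is the corner of $F(N_1, \dots, N_k) \to F(M)$. In particular, the corner of the $0$-cube $(\,; M)$ is $F(M)$.

A property holds for \emph{almost all} sets, or cubes, of a given kind if there is a $\mu$-closure system $\C' \subseteq \C$, on the same set, such that it holds for all those taken from $\C'$.
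\end{definition}

By Lemma \ref{downsets}, $F(N_1, \dots, N_k)$ is also the colimit of $F$ over the down-set of $\C$ generated by $N_1, \dots, N_k$.

\begin{theorem}\label{cubes}
For a cellularly closed class $\M$ in $\K$, the following are equivalent.
\begin{enumerate}
\item $\M = \cell(\M_\mu)$.
\item For every $f \in \M$, almost all cubes have their corner in $\M$.
\item For every $f \in \M$, almost all small cubes have their corner in $\M$.
\item For every $f \in \M$, the square $F(N) \to f$ is $\M$-quasieffective for almost all $N$.
\end{enumerate}
In (ii)--(iv) one may use some, or equivalently every, $\mu$-resolution $F$ of $f$.
\end{theorem}
\begin{proof}
The last sentence follows from Lemma \ref{comparison} and the discussion after it. Clearly (ii) implies (iii) and (iv). The corner of a small cube is $\mu$-presentable, so Proposition \ref{local} with $\X = \M_\mu$ gives (i) $\Rightarrow$ (ii) and (iii) $\Rightarrow$ (i). Proposition \ref{squares}, applied to all $\delta$, gives (iv) $\Rightarrow$ (i).
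\end{proof}

Condition (iv) is the counterpart of almost everywhere quasieffectiveness in \cite{CKR}, now with the exact cardinal $\mu$.

\begin{lemma}\label{comparison}
Let $F: \C \to \K^2$ and $G: \D \to \K^2$ be $\mu$-resolutions of $f$, on sets $X$ and $Y$ that we may take to be disjoint. There is a $\mu$-closure system $\E$ on a set $Z \supseteq X \cup Y$ such that, for $N \in \E$, we have $N \cap X \in \C$, $N \cap Y \in \D$, and $F(N \cap X) \cong G(N \cap Y)$ naturally in $N$.
\end{lemma}
\begin{proof}
Let $\C_0$ and $\D_0$ be the posets of small members of $\C$ and $\D$. Let $\I$ be the full subcategory of $\K^2/f$ on the objects $F(S) \to f$ and $G(T) \to f$, for $S \in \C_0$ and $T \in \D_0$. We have an evident functor $\Phi: \C_0 \to \I$. Since $f$ is the $\mu$-directed colimit of $F$ over $\C_0$:
\begin{enumerate}[label=(\arabic*)]
\item every object $i$ of $\I$ has a morphism to some $\Phi(S)$;
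\item any two morphisms $i \to \Phi(S)$ and $i \to \Phi(S')$ become equal in some $\Phi(S'')$ with $S'' \supseteq S \cup S'$.
\end{enumerate}
Let $Z$ be the disjoint union of $X$, $Y$, $\C_0$, $\D_0$, and the sets of objects and morphisms of $\I$. Let $\E$ consist of the sets $N \subseteq Z$ that satisfy the following conditions, and the corresponding ones for $G$.
\begin{itemize}
\item The set $\I \cap N$ is a subcategory of $\I$, and $\Phi$ maps the poset $\C_0 \cap N$ into it.
\item The set $N$ is closed under fixed functions choosing witnesses for (1) and (2), and under binary joins in $\C_0$.
\item If $s \subseteq N \cap X$ is finite then $\gen{s} \in N$, and if $S \in \C_0 \cap N$ then $S \subseteq N$.
\end{itemize}
This is a $\mu$-closure system. For $N \in \E$, the family $\C_0 \cap N$ is directed with union $N \cap X$. So $N \cap X \in \C$, and $F(N \cap X)$ is the colimit of $F$ over $\C_0 \cap N$. By (1) and (2), the functor $\C_0 \cap N \to \I \cap N$ is cofinal. Hence $F(N \cap X)$ is canonically the colimit of the projection $\I \cap N \to \K^2$. The same holds for $G(N \cap Y)$.
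\end{proof}

Suppose that almost all cubes of $G$, subject to bounds on $k$ and to bounds of the form $|N_i| < \delta$ or $|M| < \delta$ with $\delta \geq \mu$, have their corner in $\M$. Shrink $\D$ so that all of them do, and apply the lemma. Given a cube of traces of $\E$ on $X$, take the closures of its entries in $\E$ and then their traces on $Y$. This respects the bounds and gives an isomorphic corner. So the same statement holds for $F$. The argument also applies to the squares $F(N) \to f$, using $Z$ as the set above $X$. Thus all our statements about almost all cubes or squares are independent of the resolution.

\begin{proposition}\label{local}
Let $\X$ be a class of $\mu$-presentable morphisms. For any morphism $f$, the following are equivalent.
\begin{enumerate}
\item $f \in \cell(\X)$.
\item Almost all cubes of $f$ have their corner in $\cell(\X)$.
\item Almost all small cubes of $f$ have their corner in $\cell(\X)$.
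\end{enumerate}
\end{proposition}
\begin{proof}
For (i) $\Rightarrow$ (ii), use the resolution from Proposition \ref{hill}, in which $F(N_1, \dots, N_k) = F(N_1 \cup \dots \cup N_k)$. The implication (ii) $\Rightarrow$ (iii) is trivial.

Assume (iii), and shrink the closure system so that all small cubes have their corner in $\cell(\X)$. We prove the same for every cube $(N_1, \dots, N_k; M)$, by induction on $|M|$ and for all $k$ at once. The $0$-cube on the whole set then gives (i).

Let $|M| = \kappa \geq \mu$, and take a chain $(M_i)_{i < \kappa}$ with union $M$ as in Lemma \ref{resolutions}(ii). Abbreviate $N_1, \dots, N_k$ to $\bar{N}$. Since colimits commute, the chain $(F(\bar{N}, M_i))_{i < \kappa}$ is smooth, with colimit $F(\bar{N}, M) = F(M)$. Apply Lemma \ref{downsets} to down-sets of $\C$. It shows that $F(\bar{N}, M_i) \to F(\bar{N}, M_{i+1})$ is a pushout of
\[
F(N_1 \cap M_{i+1}, \dots, N_k \cap M_{i+1}, M_i) \to F(M_{i+1}),
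\]
and that $F(\bar{N}) \to F(\bar{N}, M_0)$ is a pushout of $F(N_1 \cap M_0, \dots, N_k \cap M_0) \to F(M_0)$. These squares have their corners in $\cell(\X)$ by the induction hypothesis. By Lemma \ref{corner}, so does $F(\bar{N}) \to F(M)$.
\end{proof}

The next proof follows \cite[Proposition 3.7]{CKR}, keeping track of the sizes used.

\begin{proposition}\label{squares}
Let $\M$ be cellularly closed and let $\delta \geq \mu$ be a cardinal. Suppose that, for every $f \in \M$, the square $F(N) \to f$ is $\M$-quasieffective for almost all $N$ with $|N| < \delta$. Then every member of $\M$ of rank at most $\delta^+$ lies in $\cell(\M_\mu)$.
\end{proposition}
\begin{proof}
We use induction on the rank. Let $f \in \M$ have rank greater than $\mu$ and at most $\delta^+$. By Lemma \ref{resolutions}(iii), $f$ has a resolution $F: \C \to \K^2$ on a set $\{x_i : i < \kappa\}$, where $\mu \leq \kappa \leq \delta$ and $\kappa^+$ is the rank of $f$. Shrink $\C$ so that it witnesses the hypothesis for $f$.

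We build a continuous chain $(N_i)_{i < \kappa}$ in $\C$ with $|N_i| < \max(\mu, |i|^+)$, starting from $N_0 = \gen{\emptyset}$. Given $N_i$, the corner $u_i$ of $F(N_i) \to f$ lies in $\M$. Sending $M \in \C$ to the corner of $F(M \cap N_i) \to F(M)$ defines a $\mu$-resolution of $u_i$. Take a closure system witnessing the hypothesis for this resolution, and let $N_{i+1}$ be the closure of $N_i \cup \{x_i\}$ in it. Then the corner of $F(N_i) \to F(N_{i+1})$ lies in $\M$.

These corners, and $F(N_0) \in \M$, have rank at most $\kappa$. So they lie in $\cell(\M_\mu)$, and Lemma \ref{corner} completes the proof.
\end{proof}

\section{Cubes of bounded dimension}\label{sec:bounded}
Theorem \ref{cubes} allows us to bound the size of the restrictions, as in (iii), or the dimension, as in (iv). We now ask whether both can be bounded. The cardinal $\mu$ remains fixed.

\begin{definition}
Let $1 \leq n < \omega$ and let $\delta \geq \mu$ be a cardinal. A class $\M$ is \emph{$(n, \delta)$-quasieffective} if, for every $f \in \M$, almost all cubes $(N_1, \dots, N_k; M)$ with $k \leq n$ and $|N_1|, \dots, |N_k| < \delta$ have their corner in $\M$. The size of $M$ is not restricted.
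\end{definition}

\begin{theorem}\label{supercompact}
Let $\delta > \mu$ be supercompact. If a cellularly closed class $\M$ in $\K$ satisfies the hypothesis of Proposition \ref{squares}, in particular if it is $(1, \delta)$-quasieffective, then $\M = \cell(\M_\mu)$.
\end{theorem}

A \emph{hypergraph} consists of a set of vertices, a set of edges, and an $\omega$-sequence of vertices for each edge. Hypergraphs form a category $\Hyp$ of presheaves on a countable category. A set $E \subseteq \kappa$ is \emph{non-reflecting} if $E \cap \beta$ is non-stationary in $\beta$ for every $\beta < \kappa$ of uncountable cofinality.

\begin{theorem}\label{counter}
Let $1 \leq n < \omega$ and $\delta \geq \mu$. Assume one of the following.
\begin{enumerate}[label=(\Alph*)]
\item $\delta = \mu^{+m}$ for some $m < \omega$.
\item Some regular $\kappa \geq \delta$ has a non-reflecting stationary subset $E$ consisting of limit ordinals of countable cofinality.
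\end{enumerate}
Then there is a coherent cofibrantly closed class of monomorphisms in $\Hyp$ that is $(n, \delta)$-quasieffective but not cellularly generated.
\end{theorem}

If $V = L$, then every infinite successor cardinal has a subset as in (B) \cite{Jen}, so (B) holds for all $\delta$. Thus the statement that for each $\mu$ some bound $\delta$ suffices fails in $L$, while it follows from a proper class of supercompact cardinals.

\subsection{A supercompact bound}
\begin{proof}[Proof of Theorem \ref{supercompact}]
Let $f \in \M$, and let $F: \C \to \K^2$ be a resolution on $X$ witnessing the hypothesis. By Proposition \ref{squares}, $F(N) \in \cell(\M_\mu)$ for all $N \in \C$ with $|N| < \delta$. So we may assume that $|X| \geq \delta$. Let $U$ be a normal fine $\delta$-complete ultrafilter on $[X]^{<\delta}$. It contains every club, so it concentrates on members of $\C$.

For each such $N$, Proposition \ref{local} gives a $\mu$-closure system $\C_N \subseteq \C$ on $N$, all of whose cubes have their corner in $\cell(\M_\mu)$. Let $h_N(s)$ be the closure in $\C_N$ of a finite set $s \subseteq N$. Fix a finite $s \subseteq X$. By completeness, the cardinality of $h_N(s)$ is constant on a set in $U$. Enumerate each $h_N(s)$ in that order type. By normality, each entry of the enumeration is constant on a set in $U$. By completeness again, $h_N(s)$ has a constant value $h(s)$ on a set in $U$.

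The $h$-closed sets form a $\mu$-closure system contained in $\C$. Consider a small cube in this system, with top entry $M$. By fineness and completeness there is $N \supseteq M$ such that $h_N(s) = h(s)$ for all finite $s \subseteq M$. The cube then lies in $\C_N$, so its corner lies in $\cell(\M_\mu)$. Proposition \ref{local} gives $f \in \cell(\M_\mu)$.
\end{proof}

\subsection{The counterexamples}
We identify a hypergraph with the disjoint union of its vertices and edges, and we treat monomorphisms as inclusions. An inclusion $A \subseteq B$ is resolved by its \emph{restrictions} $A \cap N \subseteq N$ to the subobjects $N$ of $B$. The corner of a cube $(N_1, \dots, N_k; M)$ is then the restriction to $M$ of
\[
A \cup N_1 \cup \dots \cup N_k \subseteq B.
\]
Pushouts of inclusions are inclusions. A commutative square from $C \subseteq D$ to $A \subseteq B$ is a pushout exactly when it maps $D \setminus C$ bijectively onto $B \setminus A$.

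Call $A \subseteq B$ \emph{full} if $A$ contains every edge of $B$ whose vertices all lie in $A$. Full inclusions are closed under restrictions, pushouts, and transfinite compositions.

\begin{lemma}\label{generate}
Let $\G$ be a class of inclusions with the following property.
\begin{itemize}
\item[$(*)$] For every $(C \subseteq D) \in \G$ there is a $\mu$-closure system of subobjects of $D$ such that $(C \cup N_1 \cup \dots \cup N_k \subseteq D) \in \G$ whenever $k \leq n$ and the $N_i$ are members of cardinality less than $\delta$.
\end{itemize}
Let $\G'$ be the class of restrictions of members of $\G$. Then $\M = \cell(\G')$ is coherent, cofibrantly closed, and $(n, \delta)$-quasieffective.
\end{lemma}
\begin{proof}
Taking traces shows that $\G'$ also satisfies $(*)$. Let $A \subseteq B$ be the composite of a smooth chain $(B_\alpha)$, where $B_\alpha \subseteq B_{\alpha+1}$ is the pushout of $(C_\alpha \subseteq D_\alpha) \in \G'$ via $g_\alpha: D_\alpha \to B_{\alpha+1}$.

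For a subobject $M$ of $B$, the inclusion $B_\alpha \cap M \subseteq B_{\alpha+1} \cap M$ is a pushout of the restriction of $C_\alpha \subseteq D_\alpha$ to $g_\alpha^{-1}(M)$. So $\M$ is closed under restrictions. A retract of an inclusion is one of its restrictions, and if $g$ is a monomorphism then $f$ is a restriction of $gf$. So $\M$ is cofibrantly closed and coherent.

Let $\C_\alpha$ witness $(*)$ for $C_\alpha \subseteq D_\alpha$. Consider the subsets $N$ of $B \sqcup \coprod_\alpha D_\alpha$ such that $N \cap B$ is a subobject and, for every $\alpha$:
\begin{itemize}
\item $N \cap D_\alpha$ is empty or belongs to $\C_\alpha$, and $g_\alpha$ maps it into $N$;
\item if $d \in D_\alpha \setminus C_\alpha$ and $g_\alpha(d) \in N$, then $d \in N$.
\end{itemize}
These sets form a $\mu$-closure system. Let $W$ be a union of at most $n$ of them, each of cardinality less than $\delta$. Then $B_\alpha \cup (W \cap B) \subseteq B_{\alpha+1} \cup (W \cap B)$ is a pushout of $C_\alpha \cup (W \cap D_\alpha) \subseteq D_\alpha$, which lies in $\G'$. Hence $A \cup (W \cap B) \subseteq B$ lies in $\M$, and so do its restrictions. The traces of the system on $B$ therefore witness $(n, \delta)$-quasieffectiveness for $A \subseteq B$.
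\end{proof}

We treat the two cases of Theorem \ref{counter} together, using the following data.
\begin{enumerate}[label=(\Alph*)]
\item Put $\kappa = \mu$, $E = \{0\}$, $\ell_0 = \emptyset$, and $r = n(m+1) + 1$.
\item Take the given $\kappa$ and $E$, and put $r = n$. For each $\alpha \in E$ choose a cofinal set $\ell_\alpha \subseteq \alpha$ of order type $\omega$.
\end{enumerate}
Let $\theta_1 < \dots < \theta_r$ be strong limit cardinals greater than $\kappa$ and of cofinality $\kappa$. Then $\theta_j^{<\kappa} = \theta_j < \theta_j^\kappa$. Let $\Lambda_j$ be the set of functions $\kappa \to \theta_j$.

We define a hypergraph $G = G(\theta_1, \dots, \theta_r)$. For $\eta = (\eta_1, \dots, \eta_r) \in \prod_j \Lambda_j$, $\alpha \in E$, $\xi < \kappa$, and $1 \leq j \leq r$, it has an edge $e(\eta, \alpha)$ and vertices $v(\eta, \xi)$ and
\[
w_j(\eta, \alpha) = (j, \eta_1, \dots, \eta_{j-1}, \eta_j \restriction \alpha, \eta_{j+1}, \dots, \eta_r).
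\]
Here $e(\eta, \alpha)$ and $v(\eta, \xi)$ are tagged copies of the pairs $(\eta, \alpha)$ and $(\eta, \xi)$. The vertices of $e(\eta, \alpha)$ are the $w_j(\eta, \alpha)$ for $1 \leq j \leq r$ and the $v(\eta, \xi)$ for $\xi \in \ell_\alpha$. They are listed in an $\omega$-sequence, with repetitions if necessary.

For each such $G$ fix a sufficiently large regular $\chi$. A \emph{model} is an elementary submodel $\NN \prec (H(\chi), \in)$ such that $|\NN| < \delta$, $\NN \cap \mu$ is transitive, and $\NN$ contains $\mu$, $G$, and the data above. A \emph{tower} is a finite sequence of \emph{levels}, each a set of at most $n$ models, such that every model has all models of earlier levels as elements. Let $\G$ be the class of inclusions
\[
G \cap W \subseteq G,
\]
where $G$ is any of our hypergraphs and $W$ is the union of the models in a tower for $G$. The empty tower gives $\emptyset \subseteq G$.

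The class $\G$ satisfies $(*)$. Indeed, fix a tower. Consider the subsets of $H(\chi)$ that are closed under fixed Skolem functions, contain the parameters and the models of the tower as elements, and have transitive intersection with $\mu$. They form a $\mu$-closure system, and any $n$ or fewer members of cardinality less than $\delta$ can be added as a new level. Now take traces on $G$.

To prove that the members of $\G$ are full we need two standard facts.

\begin{lemma}\label{set-facts}
\leavevmode
\begin{enumerate}
\item Let $\NN$ be a model and let $Y \in \NN$ with $|Y| < \mu^{+\omega}$. If $Y \not\subseteq \NN$, then $|Y| \geq \mu$ and $|Y \cap \NN| < |Y|$.
\item In case (B), for every $\beta < \kappa$ there are pairwise disjoint cofinite subsets $\ell'_\alpha \subseteq \ell_\alpha$, for $\alpha \in E \cap \beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Using a bijection in $\NN$, we may assume that $Y$ is a cardinal. If $Y < \mu$ then $Y \subseteq \NN$ by transitivity. It remains to show, by induction on $l$, that $|\NN \cap \mu^{+l}| = \mu^{+l}$ implies $\mu^{+l} \subseteq \NN$. For $l = 0$ this is again transitivity. Suppose that $|\NN \cap \mu^{+(l+1)}| = \mu^{+(l+1)}$. Pick $\beta$ in this intersection with $|\NN \cap \beta| = \mu^{+l}$. A bijection $\beta \to \mu^{+l}$ in $\NN$ and the induction hypothesis give $\mu^{+l} \subseteq \NN$. Hence every element of the unbounded set $\NN \cap \mu^{+(l+1)}$ is a subset of $\NN$.

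(ii) We use induction on $\beta$. If $\beta = \gamma + 1$ with $\gamma \in E$, put $\ell'_\gamma = \ell_\gamma$ and delete from each earlier set its finite intersection with $\ell_\gamma$. Other successor steps are trivial. If $\beta$ is a limit, choose a continuous increasing sequence $(\gamma_i)$ that starts at $0$, is cofinal in $\beta$, and avoids $E$. For $\alpha \in E$ with $\gamma_i < \alpha < \gamma_{i+1}$, take the set obtained at stage $\gamma_{i+1}$ and delete its finitely many elements below $\gamma_i$.
\end{proof}

\begin{lemma}\label{full}
Every member of $\G$ is full.
\end{lemma}
\begin{proof}
Suppose that the models of a tower cover the vertices of $e(\eta, \alpha)$, but none of them contains this edge. Choose models $\NN_j \ni w_j(\eta, \alpha)$ in the tower. Then $\NN_j$ contains $\alpha$ and all $\eta_i$ with $i \neq j$, so it does not contain $\eta_j$. In particular, the $\NN_j$ are distinct.

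\textbf{Case (A).} As $r > n(m+1)$, these models meet at least $m + 2$ levels. After renumbering the coordinates, we may assume that $\NN_1, \dots, \NN_{m+2}$ lie on strictly increasing levels. Put $Y_j = \NN_1 \cap \dots \cap \NN_j$. For $j \leq m+1$ we have $Y_j \in \NN_{j+1}$ and $\eta_{j+1} \in Y_j \setminus \NN_{j+1}$. Lemma \ref{set-facts}(i) now gives
\[
\mu^{+m} > |Y_1| > \dots > |Y_{m+1}| \geq \mu.
\]
But there are only $m$ cardinals in this range.

\textbf{Case (B).} Some model $\NN$ of the tower contains $v(\eta, \xi)$ for infinitely many $\xi \in \ell_\alpha$. Then $\eta \in \NN$, so $\alpha \notin \NN$.

We claim that $\NN \cap \kappa \subseteq \alpha$. Otherwise there is $\beta \in \NN$ with $\alpha < \beta < \kappa$, and $\NN$ contains a family as in Lemma \ref{set-facts}(ii) for $\beta$. Some $\xi \in \ell'_\alpha$ lies in $\NN$, and $\alpha$ is definable from $\xi$ and the family. This contradicts $\alpha \notin \NN$.

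The $n + 1$ models $\NN, \NN_1, \dots, \NN_n$ are distinct, so some $\NN_j$ is on a different level from $\NN$. If $\NN_j \in \NN$, then $\sup(\NN_j \cap \kappa) \in \NN$. This ordinal is at least $\alpha$, and it is below $\kappa$ because $|\NN_j| < \delta \leq \kappa$. That contradicts the claim.

So $\NN \in \NN_j$. By elementarity, any two distinct members of $\Lambda_j \cap \NN$ differ at a point of $\NN \cap \kappa \subseteq \alpha$. Hence $\eta_j$ is the only member of $\Lambda_j \cap \NN$ extending $\eta_j \restriction \alpha$. As $\NN$ and $\eta_j \restriction \alpha$ are elements of $\NN_j$, we get $\eta_j \in \NN_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\M$ be the class obtained from $\G$ by Lemma \ref{generate}. By Lemma \ref{full}, all its members are full. It remains to show that $\M$ is not cellularly generated.

Suppose that it is. Then $\M = \cell(\M_\nu)$ for some regular $\nu \geq \kappa$. Take $G = G(\theta_1, \dots, \theta_r)$ with $\theta_1 > \nu$. The inclusion $\emptyset \subseteq G$ lies in $\M$. By Theorem \ref{cubes}, applied with $\nu$ in place of $\mu$, there is a $\nu$-closure system $\D$ of subobjects of $G$ such that $N_1 \cup \dots \cup N_r \subseteq G$ lies in $\M$ for all $N_1, \dots, N_r \in \D$.

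We choose $N_j \in \D$ and $\eta_j \in \Lambda_j$ for $j = r, r-1, \dots, 1$. Let $N_j$ be the closure of the set of all $w_j(\eta', \alpha)$ such that $\alpha \in E$ and $\eta'_i = \eta_i$ for all $i > j$. We have $|N_j| \leq \theta_j$, because $\theta_j^{<\kappa} = \theta_j$ and $|\Lambda_i| < \theta_j$ for $i < j$. Since $|\Lambda_j| > \theta_j$, we can choose $\eta_j$ different from $\eta'_j$ for every edge $e(\eta', \alpha) \in N_j$.

Put $W = N_1 \cup \dots \cup N_r$, so that $W \subseteq G$ lies in $\M$. For every $\alpha \in E$, the set $W$ contains all the vertices $w_j(\eta, \alpha)$, but not the edge $e(\eta, \alpha)$. In case (A) this already contradicts fullness.

In case (B), apply $(n, \delta)$-quasieffectiveness to $W \subseteq G$. It gives a $\mu$-closure system such that $W \cup N \subseteq G$ is full for each small member $N$. For finite $s \subseteq \kappa$, let $N_s$ be the closure of $\{v(\eta, \xi) : \xi \in s\}$ in this system. As $|N_s| < \mu \leq \kappa$, there is $b(s) < \kappa$ that exceeds every $\alpha$ with $e(\eta, \alpha) \in N_s$. By stationarity, choose $\alpha \in E$ such that $b(s) < \alpha$ for all finite $s \subseteq \alpha$.

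Let $N$ be the directed union of the $N_s$ for finite $s \subseteq \ell_\alpha$. It is a small member of the system, and $e(\eta, \alpha) \notin N$. So $W \cup N$ contains every vertex of $e(\eta, \alpha)$ but not the edge itself, contradicting fullness.
\end{proof}

The following is left open by Theorems \ref{supercompact} and \ref{counter}.

\begin{question}\label{question}
Is it consistent that, for $\mu = \aleph_1$ and some $\delta$ below the first inaccessible cardinal, every $(1, \delta)$-quasieffective cellularly closed class in a locally $\aleph_1$-presentable category is cellularly generated?
\end{question}

\begin{thebibliography}{LRV23}
\bibitem[AR]{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.
\bibitem[Cox]{Cox} S. Cox, \emph{Maximum deconstructibility in module categories}, J. Pure Appl. Algebra 226 (2022); arXiv:2012.11084.
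\bibitem[CKR]{CKR} S. Cox, M. Kamsma, and J. Rosick\'y, \emph{Cellular generation revisited}, arXiv:2606.11030 (2026).
\bibitem[Jen]{Jen} R. B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972), 229--308.
\bibitem[LRV20]{LRV20} M. Lieberman, J. Rosick\'y, and S. Vasey, \emph{Sizes and filtrations in accessible categories}, Israel J. Math. 238 (2020); arXiv:1902.06777.
\bibitem[LRV23]{LRV23} M. Lieberman, J. Rosick\'y, and S. Vasey, \emph{Cellular categories and stable independence}, J. Symb. Log. 88 (2023); arXiv:1904.05691.
\bibitem[Lur]{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.
\bibitem[MRV]{MRV} M. Makkai, J. Rosick\'y, and L. Vok\v{r}\'{\i}nek, \emph{On a fat small object argument}, Adv. Math. 254 (2014), 49--68. Numbering as in arXiv:1304.6974.
\bibitem[Mil]{Mil} D. Milovich, \emph{Team games, hypergraph spaces, and projective Boolean algebras}, arXiv:1607.07944.
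\bibitem[She]{Sh} S. Shelah, \emph{Quite free complicated abelian groups, pcf and black boxes}, arXiv:1404.2775.
\bibitem[\v{S}to]{St} J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Deconstructibility and the Hill lemma in Grothendieck categories}, Forum Math. 25 (2013); arXiv:1005.3251.
\end{thebibliography}

\end{document}
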